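\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\bR{\mathbf{R}}
\def\bC{\mathbf{C}}
\DeclareMathOperator{\conv}{conv}

\title[Real Closed Separation by Shortest Vectors]{Real Closed Separation by
Shortest Vectors and Sums of Hermitian Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the real closed separation theorem of Netzer and Thom.
The functional is built from shortest vectors of compact convex sets. On a
$*$-algebra it is automatically completely positive, so the same construction
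proves their Positivstellensatz for representations over real closed fields. It
needs no induction on the dimension, no scale of infinitesimals and no
closedness theorem for sums of squares. We also give direct proofs of their
results on interior points in the augmentation ideal, and remove the
homological assumption from their characterization of property~(T).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Non-commutative real algebraic geometry compares two kinds of positivity in a
complex $*$-algebra $A$, see \cite{Sch}. A hermitian element may be positive in
all representations from some class, or it may belong to the cone $\Sigma^2A$
of finite sums $\sum_j a_j^*a_j$. To get from the first property to the second,
one separates a point from $\Sigma^2A$ by a linear functional and turns the
functional into a representation. Real valued functionals cannot distinguish a
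cone from its closure, so this usually leaves an error term. Netzer and Thom
\cite{NT} removed the error by admitting larger fields of scalars. Their main
theorem consists of a separation statement and the Positivstellensatz it leads
to; the definitions are recalled in Section~\ref{sec:cp}.

\begin{theorem*}[{\cite[Theorems 2.1, 3.11 and 3.12]{NT}}]\leavevmode
\begin{enumerate}
\item[(a)] For each real vector space $V$ there is a real closed field
$\bR\supset\R$ such that every convex cone in $V$ is strictly separated from
every point outside it by an $\R$-linear map $V\to\bR$.
\item[(b)] For the cone $\Sigma^2A$ of a real reduced $*$-algebra, the
separating map can be chosen completely positive.
\item[(c)] In a real reduced unital $*$-algebra, $\Sigma^2A$ consists exactly
of the hermitian elements that are positive semidefinite in all generalized
representations.
\end{enumerate}
\end{theorem*}

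The proof in \cite{NT} uses two different constructions. For (a), the
finite-dimensional separation theorem is iterated along a flag of subspaces,
the resulting functionals are weighted by successively smaller infinitesimals,
and an ultrapower is taken. Such weighted sums need not be completely positive
\cite[Examples 3.1 and 3.2]{NT}. So the proof of (b) starts afresh, from the
closedness of truncated cones of sums of squares, for which it refers to Powers
and Scheiderer \cite{PS}.

We replace both constructions by one, Theorem~\ref{main}. Instead of separating
a point from a cone, we add the negative of the point to a set of generators of
the cone, and look for a functional that is positive on the resulting set $M$.
The hypotheses of (a) and of (b) then say the same thing, namely
$0\notin\conv M$. On a compact part of $M$, the scalar product with the
shortest vector of its convex hull is positive, and an ultrafilter assembles
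these functionals. Part (a) follows by looking at single points of $M$, and
part (b) by looking at the hermitian squares of a unit sphere. For (c), the
algebra acts on its own scalar extension by left multiplication. We obtain all
three statements with the strict positivity asserted in \cite{NT}
(Corollary~\ref{cone}, Theorem~\ref{cp} and Corollary~\ref{pos}). The only
results used are Carath\'eodory's theorem and the existence of bases and
ultrafilters.

The ingredients are old. The shortest vector argument is a textbook proof of
Gordan's alternative \cite{Go}. The passage from local solutions to an
ultrapower is taken from \cite{NT}, and was used for linear inequalities in
measurement theory by Narens \cite{Na}. Another route to non-archimedean
functionals goes through Hahn-type embedding theorems, see \cite{HW,PA}; it
does not address complete positivity. Alekseev, Netzer and Thom \cite{ANT}
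extend the Positivstellensatz to quadratic modules, with closedness of
finite-dimensional pieces among the hypotheses. Bodirsky, Kummer and Thom
\cite{BKT} reprove a commutative version of (b) over any real closed ground
field, and reach strict positivity by adding a separately constructed
functional. Our contribution is to let the ultrafilter run over compact sets
rather than subspaces, so that one elementary step gives separation, strict
positivity and complete positivity together.

The other main results of \cite{NT} concern the augmentation ideal of a group
algebra. In Sections~\ref{sec:aug} and~\ref{sec:kaz} we prove them without
extending the scalars. These sections build on ideas of Ozawa \cite{Oz} and of
Mizerka and Nowak \cite{MN}, as indicated there. They also show that the
assumption $H_2(\Gamma,\C)=0$ in \cite[Theorem 5.5]{NT} is superfluous, a point
left open in \cite[Remark 5.8]{NT}. None of our proofs uses a result of
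\cite{NT}, whose numbering we quote from the arXiv version.

\section{Real Closed Separation by Shortest Vectors}\label{sec:sep}

Let $V$ be a real vector space. By a \emph{compact set} in $V$ we always mean a
compact subset of a finite-dimensional subspace. The convex hull of a compact
set $K$ is compact: if $K$ spans a space of dimension $d$, then by
Carath\'eodory's theorem $\conv K$ is a continuous image of the product of
$K^{d+1}$ with a simplex \cite[Chapter I]{Ba}.

Let $\mathcal S$ be the set of all finite collections of compact sets in $V$.
The sets $\{F\in\mathcal S\mid K\in F\}$, one for each compact $K$, have the
finite intersection property. Fix an ultrafilter on $\mathcal S$ containing
them; the words \emph{almost all} refer to it. Let $\bR$ be the ultrapower of
$\R$. Its elements are families $(r_F)_{F\in\mathcal S}$ of real numbers, and an
equation or inequality holds in $\bR$ if it holds for almost all $F$. This
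ordered field contains $\R$ and depends only on $V$. It is real closed, because
square roots of positive elements and zeros of monic polynomials of odd degree
can be chosen coordinatewise.

\begin{theorem}\label{main}
Let $M\subset V$ be any set with $0\notin\conv M$. Then there are linear maps
$\varphi_F\colon V\to\R$, for $F\in\mathcal S$, such that for each compact
$K\subset M$,
\begin{equation}\label{unif}
\text{almost all $\varphi_F$ are strictly positive on the whole of $K$.}
\end{equation}
In particular, the $\R$-linear map $\varphi=(\varphi_F)_F\colon V\to\bR$ is
strictly positive on $M$.
\end{theorem}

\begin{proof}
Define a scalar product on $V$ by declaring a basis orthonormal. Given $F$, let
$Q$ be the convex hull of the union of those $K\in F$ that are contained in
$M$. Then $Q$ is compact and $0\notin Q$. If $Q$ is empty, put $\varphi_F=0$.
Otherwise let $p$ be a shortest vector of $Q$ and put
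$\varphi_F=\langle p,\cdot\rangle$. For $y\in Q$, the function
$t\mapsto\|p+t(y-p)\|^2$ on $[0,1]$ is minimal at $0$. Its derivative there is
thus nonnegative, which means
\[
\varphi_F(y)\geq\|p\|^2>0 .
\]
So $\varphi_F$ is strictly positive on a compact set $K\subset M$ whenever
$K\in F$, and this holds for almost all $F$. For the last claim, take $K$ to be
a point.
\end{proof}

This gives part (a). Convex cones are understood to contain $0$.

\begin{corollary}\label{cone}
Let $C\subset V$ be a convex cone and $x\in V\setminus C$. There is an
$\R$-linear map $V\to\bR$ that is strictly negative at $x$, zero on
$L=C\cap-C$, and strictly positive on $C\setminus L$.
\end{corollary}

\begin{proof}
Choose a linear map $\rho\colon V\to V$ with kernel $L$, and let $M$ be the
image of $(C\setminus L)\cup\{-x\}$ under $\rho$. If $0\in\conv M$, there is a
convex combination
\[
l=\sum_j\lambda_jy_j+\lambda(-x)\in L,\qquad y_j\in C\setminus L .
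\]
If $\lambda>0$, then $x=\lambda^{-1}(\sum_j\lambda_jy_j-l)\in C$. If
$\lambda=0$ and, say, $\lambda_1>0$, then
$-y_1=\lambda_1^{-1}(\sum_{j>1}\lambda_jy_j-l)\in C$, so $y_1\in L$. Both are
excluded. Hence Theorem~\ref{main} applies, and $\varphi\circ\rho$ is the
required map.
\end{proof}

\begin{remark}
For disjoint convex sets $X,Y\subset V$, the choice $M=Y-X$ gives
$\varphi(x)<\varphi(y)$ for all $x\in X$ and $y\in Y$.
\end{remark}

\section{Complete Positivity and the Positivstellensatz}\label{sec:cp}

Let $A$ be a complex $*$-algebra, with or without unit, and let $A^h$ be its
real subspace of hermitian elements. We apply Section~\ref{sec:sep} to $V=A^h$.
The elements of $\bC=\bR[i]$ are represented by families of complex numbers.
The scalar extension $A_{\bC}=\bC\otimes_\C A$ carries the involution
$(z\otimes a)^*=\bar z\otimes a^*$.

\begin{definition}
The algebra $A$ is \emph{real reduced} if a sum $\sum_ja_j^*a_j$ vanishes only
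when all $a_j$ do. A $\C$-linear map $\varphi\colon A\to\bC$ with
$\varphi(a^*)=\overline{\varphi(a)}$ is \emph{completely positive} if, for each
square matrix $X$ over $A$, applying $\varphi$ to the entries of $X^*X$ gives a
positive semidefinite matrix over $\bC$. A \emph{generalized representation} is
a $*$-representation of $A$ on a vector space with a positive definite
hermitian form over $\bR'[i]$, for some real closed field $\bR'\supset\R$.
\end{definition}

\begin{theorem}\label{cp}
Let $A$ be real reduced and $b\in A^h\setminus\Sigma^2A$. There is a
$\bC$-linear map $\varphi\colon A_\bC\to\bC$ with
$\varphi(u^*)=\overline{\varphi(u)}$, such that
\[
\varphi(b)<0\qquad\text{and}\qquad
\varphi(u^*u)>0\quad\text{for all }u\in A_\bC\setminus\{0\}.
\]
Its restriction to $A$ is completely positive.
\end{theorem}

\begin{proof}
Put $M=\{a^*a\mid a\in A\setminus\{0\}\}\cup\{-b\}$. A convex combination
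$\sum_j\lambda_ja_j^*a_j+\lambda(-b)$ of elements of $M$ is nonzero: for
$\lambda>0$ because $b\notin\Sigma^2A$, and for $\lambda=0$ because $A$ is real
reduced. Take $\varphi_F$ and $\varphi$ from Theorem~\ref{main}, so that
$\varphi(b)<0$. Extend these maps $\C$-linearly to $A=A^h\oplus iA^h$, and then
extend $\varphi$ to a $\bC$-linear map on $A_\bC$. The extensions respect the
involutions.

Write a nonzero $u\in A_\bC$ as $\sum_{j=1}^nz_j\otimes a_j$, with $a_j\in A$
linearly independent and $z_j=(z_{j,F})_F$ not all zero. The set
\[
K=\Big\{a^*a\ \Big|\ a=\sum_jt_ja_j,\ t\in\C^n,\ \|t\|=1\Big\}
\]
lies in the span of the $a_j^*a_k$ and is a continuous image of a sphere, so it
is a compact subset of $M$. For almost all $F$, the element
$u_F=\sum_jz_{j,F}\,a_j$ is nonzero, so that $u_F^*u_F$ is a positive multiple
of a point of $K$. By \eqref{unif},
\[
\varphi(u^*u)=\sum_{j,k}\bar z_jz_k\,\varphi(a_j^*a_k)
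=\big(\varphi_F(u_F^*u_F)\big)_F>0 .
\]

Finally, for $X\in\mathrm M_m(A)$ and $w\in\bC^m$, put
$v_r=\sum_kw_k\otimes X_{rk}$. Then
\[
\sum_{j,k}\bar w_jw_k\,\varphi\big((X^*X)_{jk}\big)
=\sum_r\varphi(v_r^*v_r)\geq0 .\qedhere
\]
\end{proof}

This proves part (b). Since $\varphi$ is definite on all of $A_\bC$, part (c)
needs neither a Cauchy--Schwarz inequality nor a quotient by null vectors.

\begin{corollary}\label{pos}
Let $A$ be real reduced and unital. An element $b\in A^h$ lies in $\Sigma^2A$
if and only if it is positive semidefinite in every generalized representation.
\end{corollary}

\begin{proof}
If $b=\sum_ja_j^*a_j$, then
$\langle b\xi,\xi\rangle=\sum_j\langle a_j\xi,a_j\xi\rangle\geq0$ in every
generalized representation. If $b\notin\Sigma^2A$, take $\varphi$ from
Theorem~\ref{cp}. Then $\langle u,v\rangle=\varphi(v^*u)$ is a positive definite
hermitian form on $A_\bC$, and $\langle au,v\rangle=\langle u,a^*v\rangle$ for
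$a\in A$. So left multiplication is a generalized representation, and in it
$\langle b\cdot1,1\rangle=\varphi(b)<0$.
\end{proof}

The proof of the main theorem is now complete.

\begin{remark}
In the proof of Theorem~\ref{cp}, the element $u_F$ moves with $F$. It would
therefore not suffice to know that each point of $K$ is positive under almost
all $\varphi_F$. The order of the quantifiers in \eqref{unif} is what turns
positivity into complete positivity, and it costs nothing in the proof of
Theorem~\ref{main}.
\end{remark}

\section{Sums of Squares in the Augmentation Ideal}\label{sec:aug}

Let $\Gamma$ be a group with a finite symmetric generating set $S$, and equip
$\C[\Gamma]$ with the involution $g^*=g^{-1}$. The augmentation ideal
$\omega=\{\sum_ga_gg\mid\sum_ga_g=0\}$ has the elements $c(g)=g-1$, $g\neq1$, as
a basis. Let $\omega^2$ be the span of all products of two elements of
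$\omega$. We have
\begin{equation}\label{coc}
c(gh)=g\,c(h)+c(g)=c(g)c(h)+c(g)+c(h).
\end{equation}
So a functional $f$ on $\omega$ vanishes on $\omega^2$ exactly if
$g\mapsto f(c(g))$ is a homomorphism to $(\C,+)$. Hence $\omega=\omega^2$ if and
only if $\operatorname{Hom}(\Gamma,\C)=0$, that is, $H_1(\Gamma,\C)=0$.

Write $x\leq y$ for $y-x\in\Sigma^2\omega$. The Laplacian is
\[
\Delta=|S|-\sum_{s\in S}s=\frac12\sum_{s\in S}c(s)^*c(s).
\]
The next statement is \cite[Theorem 4.11]{NT}. A direct proof for real
coefficients is due to Ozawa \cite[Lemma 2]{Oz}. The argument below is a scalar
form of one by Mizerka and Nowak \cite[Section 2]{MN}, and we claim no novelty
for it.

\begin{theorem}\label{inner}
For each hermitian $b\in\omega^2$ there is a real $r\geq0$ with
$\pm b\leq r\Delta$. Consequently, $\Sigma^2\omega$ has an algebraic interior
point in $\omega^h$ if and only if $H_1(\Gamma,\C)=0$, and in that case
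$\Delta$ is one.
\end{theorem}

\begin{proof}
By \eqref{coc}, the elements $g\,c(s)$ with $g\in\Gamma$ and $s\in S$ span
$\omega=\omega^*$. So we can write $b=\sum_jr_ju_j^*v_j$ with $r_j\geq0$, where
each $u_j$ and $v_j$ has the form $\zeta g\,c(s)$ with $\zeta\in\C$,
$|\zeta|=1$. The hermitian square of such an element is
$c(s)^*c(s)\leq2\Delta$. Expanding $(u_j\mp v_j)^*(u_j\mp v_j)\geq0$ gives
\[
\pm2b=\pm\sum_jr_j(u_j^*v_j+v_j^*u_j)\leq\sum_jr_j(u_j^*u_j+v_j^*v_j)
\leq4\Big(\sum_jr_j\Big)\Delta .
\]
Thus $\Delta$ is an interior point if $\omega^2=\omega$. Otherwise
$\Sigma^2\omega$ lies in the proper subspace $(\omega^2)^h$ of $\omega^h$, and
has no interior point.
\end{proof}

\section{Kazhdan Groups}\label{sec:kaz}

A \emph{cocycle} for a unitary representation $\pi$ of $\Gamma$ on a Hilbert
space $H$ is a map $\delta\colon\Gamma\to H$ with
$\delta(gh)=\pi(g)\delta(h)+\delta(g)$. It is \emph{inner} if
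$\delta(g)=\pi(g)\xi-\xi$ for some $\xi\in H$. As in \cite{NT}, property (T)
means that all cocycles are inner. We use two standard facts from
\cite[Chapters 2 and 5]{BHV}, both also used in \cite{NT}. First, bounded
cocycles are inner. Second, if $\Gamma$ has property (T), there is $\kappa>0$
such that $\langle\pi(\Delta)\xi,\xi\rangle\geq\kappa\|\xi\|^2$ for every $\pi$
and every $\xi$ orthogonal to the fixed vectors.

We also use the classical separation theorem \cite[Chapter III]{Ba}: if a
convex cone $C$ has an algebraic interior point and $x\notin C$, then some
nonzero real linear functional is $\geq0$ on $C$ and $\leq0$ at $x$.

The following is \cite[Theorem 5.5]{NT} without the assumption on
$H_2(\Gamma,\C)$. It rests on the link between positive functionals on $\omega$
and functions of conditionally negative type, which appears in Ozawa's proof of
\cite[Lemma 3]{Oz}. We write $\|\sum_ga_gg\|_1=\sum_g|a_g|$.

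\begin{theorem}\label{kaz}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has property (T).
\item There is $\epsilon>0$ such that $\Delta+\epsilon b\in\Sigma^2\omega$ for
all $b\in\omega^h$ with $\|b\|_1=1$.
\end{enumerate}
If they hold, any $\epsilon$ with $0<\epsilon<\kappa$ can be used.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. A homomorphism $\Gamma\to\C$ is a cocycle for the trivial
representation, hence zero. So $\omega=\omega^2$, and $\Sigma^2\omega$ has an
interior point by Theorem~\ref{inner}. Suppose that
$\Delta+\epsilon b\notin\Sigma^2\omega$, where $0<\epsilon<\kappa$ and
$\|b\|_1=1$. Choose a nonzero real functional $f$ on $\omega^h$ with $f\geq0$ on
$\Sigma^2\omega$ and $f(\Delta+\epsilon b)\leq0$, and extend it $\C$-linearly.

The positive semidefinite form $(x,y)\mapsto f(y^*x)$ on $\omega$ is invariant
under left multiplication by $\Gamma$. Dividing out its null space and
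completing, we get a unitary representation $\pi$. Let $[x]$ denote the class
of $x\in\omega$. By \eqref{coc}, $g\mapsto[c(g)]$ is a cocycle. It is inner, so
there is a vector $\xi$ with $[x]=\pi(x)\xi$ for all $x\in\omega$. Since
$\pi(\omega)$ kills the fixed vectors, we may take $\xi$ orthogonal to them.
Now $f(y^*x)=\langle\pi(y^*x)\xi,\xi\rangle$, so
$f=\langle\pi(\cdot)\xi,\xi\rangle$ on $\omega^2=\omega$. In particular
$\xi\neq0$, and we reach the contradiction
\[
f(\Delta+\epsilon b)\geq(\kappa-\epsilon)\|\xi\|^2>0 .
\]

$(2)\Rightarrow(1)$. Given a cocycle $\delta$, define a linear functional on
$\C[\Gamma]$ by $\psi(g)=-\|\delta(g)\|^2$. The cocycle identity gives
$\delta(1)=0$ and $\|\delta(g^{-1}h)\|=\|\delta(h)-\delta(g)\|$. For
$a\in\omega$ we use $\sum_ga_g=0$ to find
\begin{align*}
\psi(a^*a)&=-\sum_{g,h}\bar a_ga_h\|\delta(h)-\delta(g)\|^2\\
&=\Big\|\sum_ga_g\delta(g)\Big\|^2+\Big\|\sum_g\bar a_g\delta(g)\Big\|^2\geq0 .
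\end{align*}
For $g\neq1$, the element $b=(g+g^{-1}-2)/4$ of $\omega^h$ has $\|b\|_1=1$.
Hence
\[
0\leq\psi(\Delta+\epsilon b)
=\sum_{s\in S}\|\delta(s)\|^2-\frac\epsilon2\,\|\delta(g)\|^2 .
\]
So $\delta$ is bounded, and therefore inner.
\end{proof}

\end{document}
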